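\documentclass[twocolumn,amsmath,amssymb,aps,prl]{revtex4}
\newcommand{\Tr}{\mathrm{Tr}\,}

\begin{document}
\title{Tsallis Ensembles as the Only Exact Quantum Orthodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Classical Tsallis ensembles are exact orthodes: at any system size, the heat differential divided by the average kinetic energy is exact. We extend this theorem to interacting quantum systems and prove a converse that is false in classical mechanics. The quantum kinetic energy has many versions, one for each mean by which the populations of two levels can be combined. We find all pairs of a mean and an ensemble that obey the heat theorem for confined systems with finitely many internal states. The populations are assumed only to depend on the spectrum alone, not to increase with energy, and to be insensitive to remote levels. The ensemble must then be a Tsallis ensemble, the mean must be the power difference mean of the same index $q$, and the entropy is R\'enyi's. If the number of levels grows at most as the $D$-th power of the energy, the allowed indices are exactly $1\le q<1+1/D$. In particular, the ordinary kinetic energy works for no such ensemble. The Tsallis ensembles with $0<q<1$ are exact orthodes as well, provided that transitions across their cut-off receive an energy-dependent weight.
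\end{abstract}

\maketitle

Power-law ensembles were introduced in statistical mechanics by Tsallis \cite{Tsallis88}, as the maximizers of a nonadditive entropy. That construction does not say which quantity is the temperature \cite{Abe01}, nor why one entropy should be preferred to another. A criterion due to Boltzmann, and brought back into use by Gallavotti \cite{Gallavotti}, answers both questions from mechanics. The temperature $T$ is defined as twice the mean kinetic energy per degree of freedom, and an ensemble is called an \emph{orthode} if it obeys the \emph{heat theorem}
\begin{equation}
\delta Q/T=dS
\end{equation}
for some state function $S$. The orthode is \emph{exact} if no thermodynamic limit is needed. Campisi and Bagci \cite{CB07} proved that the Tsallis ensemble of a classical interacting system is an exact orthode, with $S$ equal to the R\'enyi entropy. Campisi \cite{Campisi07} then showed that the power law can be replaced by an essentially arbitrary profile, which gives the class of dual orthodes. Thus the classical heat theorem admits the Tsallis ensembles but does not single them out. This Letter treats the quantum problem, where the heat theorem turns out to be far more restrictive.

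We obtain two results. The first extends the theorem of Ref.~\cite{CB07} to arbitrary $\hbar$. The second, and main, result is a converse: the heat theorem determines both the ensemble and the quantum form of the kinetic energy, up to the index $q$. Integrating factors of quantum heat have been studied for ensembles of wave functions \cite{Campisi13} and for noncanonical density matrices \cite{Zhai24}, but without the requirement that the temperature be a kinetic energy. Quantum equipartition has been studied mostly in the canonical state \cite{Luczka20}. There the identity we need is the familiar one for Kubo's canonical correlation \cite{Kubo57}. Deformed correlations of Kubo's type appear in nonextensive response theory \cite{Rajagopal96} and in estimation theory \cite{Naudts04}, and our first result is close in spirit to those works. We know of no earlier form of the converse.

We first carry the notion of orthode over to quantum mechanics. The Hamiltonians are
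\begin{equation}\label{eq:H}
H=\sum_{i=1}^{f}\frac{p_i^2}{2m}+\varphi(\mathbf r;V)
\end{equation}
on $L^2(\mathbb R^f)\otimes\mathbb C^d$. The number $f$ of degrees of freedom and the number $d$ of internal states (spin states, for example) are finite and otherwise arbitrary. The potential is a continuous Hermitian $d\times d$ matrix whose lowest eigenvalue tends to $+\infty$ as $|\mathbf r|\to\infty$. Hence $H$ has levels $E_0\le E_1\le\dots$, with eigenvectors $|n\rangle$. We fix a number $D\ge1$ and call $H$ \emph{admissible} if, for some $C$ and all $\xi\ge E_0$,
\begin{equation}\label{eq:count}
\#\{n:E_n\le \xi\}\le C(1+\xi-E_0)^D .
\end{equation}
For instance, $f$ coupled oscillators are admissible when $f\le D$. The dependence on the external parameter $V$ is analytic in the sense of quadratic forms, i.e., of Kato's type (B). The levels can then be relabeled as analytic functions of $V$, with $dE_n/dV=\langle n|\partial_VH|n\rangle$, and this derivative is $O(1+|E_n|)$ locally uniformly in $V$ \cite{Kato}.

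An \emph{ensemble} assigns to each admissible $H$ and each $E>E_0$ a density matrix $\rho=\sum_n w_n|n\rangle\langle n|$ with $\Tr\rho H=E$. We call it \emph{regular} if it has three properties.
\begin{enumerate}
\item[(i)] The populations $w_n$ depend on $H$ only through its spectrum, counted with multiplicity.
\item[(ii)] $w_j\ge w_k$ whenever $E_j\le E_k$. This is the passivity condition \cite{Lenard78}. It allows us to write $w_n=w(E_n)$.
\item[(iii)] Let a sequence of admissible spectra obey (\ref{eq:count}) with a common $C$, and coincide with a given admissible spectrum below energies that tend to infinity. Then, at fixed $E$, the population of each level converges to its population in the given spectrum.
\end{enumerate}
No functional form and no variational principle are assumed.

It remains to define the temperature. The ordinary average of $p_i^2$ is $\sum_{j,k}\frac12(w_j+w_k)|\langle j|p_i|k\rangle|^2$. Since $p_i$ does not commute with $\rho$, the arithmetic mean in this formula is only one of many choices with the same classical form. By a \emph{mean} we understand a continuous symmetric function $M$ on $[0,\infty)^2$, strictly increasing in each variable on $(0,\infty)^2$, such that $M(u,u)=u$ and $M(\lambda u,\lambda v)=\lambda M(u,v)$. This covers all the generalized variances of Petz \cite{Petz02}, including the ordinary one and Kubo's. The macroscopic state consists of $E$, $V$ and
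\begin{eqnarray}
P&=&-\sum_n w_n\langle n|\partial_VH|n\rangle ,\nonumber\\
T&=&\frac1{fm}\sum_{i=1}^f\sum_{j,k}M(w_j,w_k)\,|\langle j|p_i|k\rangle|^2 .\label{eq:T}
\end{eqnarray}
Note that $T$ is built from the state and the momenta alone. The ensemble is an \emph{exact orthode for $M$} if $T>0$ and if, for every admissible family $H(V)$, there is a $C^1$ function $S(E,V)$ with
\begin{equation}\label{eq:heat}
dS=\frac{dE+PdV}{T}.
\end{equation}

We write the Tsallis ensemble in the escort form used in Ref.~\cite{CB07}. With $\alpha=1/(1-q)$ and $b(x)=[1-\beta(x-E)/\alpha]_+$, set
\begin{equation}\label{eq:tsallis}
w(x)=\frac{b(x)^{\alpha-1}}{N},\qquad N=\sum_n b(E_n)^{\alpha-1},
\end{equation}
and $\mathcal N=\sum_n b(E_n)^{\alpha}$. At $q=1$ both powers of $b$ are read as $e^{-\beta(x-E)}$. The range of $\beta$ is $(0,\infty)$ if $q\le1$, and $(0,|\alpha|/(E-E_0))$ if $q>1$. To a transition between two levels we attach the weight
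\begin{equation}\label{eq:wbar}
\bar w_{jk}=\frac1{E_k-E_j}\int_{E_j}^{E_k}w(x)\,dx ,
\end{equation}
with $\bar w_{jk}=w_j$ if $E_j=E_k$. When both levels are occupied, integration gives $\bar w_{jk}=M_q(w_j,w_k)$, where
\begin{equation}\label{eq:Mq}
M_q(u,v)=(1-q)\,\frac{u^{1/q}-v^{1/q}}{u^{1/q-1}-v^{1/q-1}}
\end{equation}
is the power difference mean \cite{Hiai99}. It is a mean in our sense, as one sees from $M_q(u,v)=\int_0^1[(1-\theta)u^s+\theta v^s]^{1/s}d\theta$ with $s=1/q-1$. The limit $M_1(u,v)=(u-v)/\log(u/v)$ gives Kubo's correlation. For $q\ge1$ every level is occupied. For $q<1$ there is a cut-off at $\epsilon=E+\alpha/\beta$, and a transition across it has the weight $M_q(w_j,0)(\epsilon-E_j)/(E_k-E_j)$. Our results are the following.

\medskip
(A) \emph{Let $0<q<1+1/D$. For every admissible $H$ and every $E>E_0$, exactly one $\beta$ gives $\Tr\rho H=E$ in (\ref{eq:tsallis}), and the resulting ensemble is regular. With the weights $\bar w_{jk}$ in (\ref{eq:T}) one has $T=1/\beta$, and (\ref{eq:heat}) holds with}
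\begin{equation}\label{eq:S}
S=\log\mathcal N=\frac{\log\Tr\rho^{1/q}}{1-1/q}.
\end{equation}

(B) \emph{A regular ensemble is an exact orthode for a mean $M$ if and only if, for some $q$ with $1\le q<1+1/D$, it is the Tsallis ensemble of index $q$ and $M=M_q$.}
\medskip

At $q=1$ the last member of (\ref{eq:S}) is read as the von Neumann entropy.

The proof of (A) uses two standard facts. The first is the Thomas--Reiche--Kuhn sum rule \cite{Bethe}, which applies because the eigenfunctions of a confining potential decay exponentially. The elements $\langle j|p_i|k\rangle$ vanish when $E_j=E_k$, and
\begin{equation}\label{eq:TRK}
\sum_kF_{jk}=1,\qquad F_{jk}=\frac{2|\langle j|p_i|k\rangle|^2}{m(E_k-E_j)},
\end{equation}
where $F_{jk}=0$ for equal energies. The second is a summation by parts, of the kind used in trace identities for eigenvalues \cite{Harrell97}. Let $A_{jk}=-A_{kj}$ be nonnegative for $j<k$, with finite row sums $a_j=\sum_kA_{jk}$. Let $g_j$ be nonincreasing and tend to zero. Then
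\begin{equation}\label{eq:parts}
\sum_{j<k}(g_j-g_k)A_{jk}=\sum_{l}(g_l-g_{l+1})\sum_{j\le l}a_j .
\end{equation}
Indeed, write $g_j-g_k=\sum_{j\le l<k}(g_l-g_{l+1})$ and exchange the sums of nonnegative terms. By antisymmetry, $\sum_{j\le l<k}A_{jk}=\sum_{j\le l}a_j$.

Now regard $\mathcal N$ as a function of independent variables $\beta,E,V$. The series and its first derivatives converge locally uniformly. This is clear for $q\le1$. For $q>1$ the terms are $O((1+|E_n|)^{\alpha})$, which is summable by (\ref{eq:count}) because $\alpha<-D$. As in the classical calculation \cite{CB07},
\begin{eqnarray}
\partial_\beta\mathcal N&=&-N\,(\Tr\rho H-E),\nonumber\\
\partial_E\mathcal N&=&\beta N,\qquad \partial_V\mathcal N=\beta NP .\label{eq:derivs}
\end{eqnarray}
Each term of $\mathcal N$ is convex in $\beta$, and the ground-state term is strictly convex. The sum diverges as $\beta\to0$, because there are infinitely many levels. It also diverges at the other end of the range, because the ground-state term does. So $\mathcal N$ has exactly one critical point in $\beta$, a minimum, and this is the required solution of $\Tr\rho H=E$. At this point $\mathcal N=N\,\Tr\rho\,[1-\beta(H-E)/\alpha]=N$, which gives the second equality in (\ref{eq:S}).

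The minimizer is continuous in $(E,V)$. By the envelope theorem the minimum value is therefore $C^1$, and (\ref{eq:derivs}) gives
\begin{equation}\label{eq:dS}
d\log\mathcal N=\beta\,(dE+PdV).
\end{equation}
Properties (i) and (ii) are evident. In the situation of (iii), the common bound (\ref{eq:count}) makes the tails of the series uniformly small. The convex functions $\mathcal N$ then converge locally uniformly in $\beta$, so their minimizers and minimum values converge, and (iii) follows.

To identify $\beta$, put $g_j=\int_{E_j}^\infty w(x)dx=b(E_j)^\alpha/(\beta N)$. For each $i$, Eqs.~(\ref{eq:wbar}), (\ref{eq:TRK}) and (\ref{eq:parts}) give
\begin{eqnarray}
\frac1m\sum_{j,k}\bar w_{jk}|\langle j|p_i|k\rangle|^2
&=&\sum_{j<k}(g_j-g_k)F_{jk}\nonumber\\
&=&\sum_l g_l=\frac{\mathcal N}{\beta N}=\frac1\beta .\label{eq:equi}
\end{eqnarray}
This is the quantum form of the Tsallis equipartition theorem of Ref.~\cite{Martinez00}. Together with (\ref{eq:dS}) it proves (A), and hence the ``if'' part of (B).

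We turn to the converse. Suppose that a regular ensemble is an exact orthode for $M$. The idea is that one spectrum can be realized by Hamiltonians with different momentum matrix elements, while the heat theorem forces them to have the same temperature. The argument has five steps.

\emph{Step 1: moving a level from one oscillator to another.} Let
\[
O(a,\mu)=\frac{p^2}{2m}+\frac{m\mu^2r^2}{2\hbar^2}+a-\frac\mu2
\]
be the oscillator with levels $a,a+\mu,a+2\mu,\dots$. A finite direct sum of such oscillators is admissible, with $f=1$ and one internal state for each summand. Given such a sum and an energy $E$, define
\begin{eqnarray}
c(x,y)&=&(y-x)\,M\big(w(x),w(y)\big),\nonumber\\
h_\mu(a)&=&\sum_{n\ge0}c\big(a+n\mu,\,a+(n+1)\mu\big),
\end{eqnarray}
whenever the energies involved are levels. The series converges because $M(u,v)\le\max(u,v)$. Since $|\langle n|p|n+1\rangle|^2=m\mu(n+1)/2$, a summand $O(a,\mu)$ contributes
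\[
\sum_{n\ge0}(n+1)\,c\big(a+n\mu,\,a+(n+1)\mu\big)
\]
to $T$. At fixed populations, this exceeds the contribution of $O(a+\mu,\mu)$ by $h_\mu(a)$.

We claim that if the sum contains two summands $O(a,\mu)$ and $O(a+\nu,\nu)$, then
\begin{equation}\label{eq:swap}
h_\mu(a)=h_\nu(a).
\end{equation}
Let $B$ be the sum of the other summands. Take $\nu>0$ as the external parameter in the two families
\begin{eqnarray*}
H(\nu)&=&O(a,\mu)\oplus O(a+\nu,\nu)\oplus B,\\
H'(\nu)&=&O(a+\mu,\mu)\oplus O(a,\nu)\oplus B .
\end{eqnarray*}
For every $\nu$ they have the same spectrum, and $E_0$ does not depend on $\nu$. By (i) they have the same populations. Hence $T-T'=h_\mu(a)-h_\nu(a)$, and they have the same force
\[
P=-\sum_{n\ge1}n\,w(a+n\nu),\qquad |P|\le\frac{E-E_0}{\nu}.
\]
The force is continuous, since $P=\partial_\nu S/\partial_ES$. By the bound on $|P|$, an adiabat $dE/d\nu=-P$ through any point can be continued to $\nu=\mu$ within $E_0<E<\infty$. Both entropies $S$ and $S'$ are constant along it.

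At $\nu=\mu$ the two Hamiltonians differ only by a relabeling of internal states. On this line, therefore, $\partial_ES=\partial_ES'$, and $S-S'$ is constant. It follows that $S-S'$ is constant everywhere. Thus $T=T'$, which is (\ref{eq:swap}).

\emph{Step 2: a relation among three levels.} For $x<y<z$ let
\begin{eqnarray*}
G(x,y,z)&=&O(x,y-x)\oplus O(y,y-x)\oplus O(z,z-x)\\
&&\oplus\;O(z,z-y)\oplus O(2z-y,z-y).
\end{eqnarray*}
Its only level below $y$ is the simple level $x$. Consider any finite sum of oscillators that contains these five summands. Apply (\ref{eq:swap}) to the first and third, to the second and fourth, and to the third and fifth. This gives
\begin{gather*}
h_{y-x}(x)=h_{z-x}(x),\qquad h_{y-x}(y)=h_{z-y}(y),\\
h_{z-x}(z)=h_{z-y}(z).
\end{gather*}
By definition $c(x,y)=h_{y-x}(x)-h_{y-x}(y)$, and likewise for the pairs $(y,z)$ and $(x,z)$. Therefore
\begin{equation}\label{eq:triangle}
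c(x,y)+c(y,z)=c(x,z).
\end{equation}

\emph{Step 3: an equally spaced spectrum.} Let $H_*$ be the sum of five copies of $O(0,1)$, and let $0\le x<y<z$ be integers. The levels of $G(x,y,z)$ are contained, with multiplicity, in those of $H_*$. For an integer $k>z$, add to $G(x,y,z)$ one summand $O(a,5k)$ for each remaining level $a<k$ of $H_*$, counted with multiplicity. The resulting sum has the same levels as $H_*$ below $k$, and at most $6(1+\xi)$ levels up to any energy $\xi$. Letting $k\to\infty$ and using (iii), we find that the populations of $H_*$ obey (\ref{eq:triangle}) for all such integers.

In particular, $c(0,l)=\sum_{j<l}c(j,j+1)$ for $l\ge1$. Since $E>0$, property (ii) gives $w(1)>0$. Hence
\[
0<c(0,1)\le l\,M\big(w(0),w(l)\big)\le\sum_jw(j)\le1 .
\]
The upper bound, with $l\to\infty$, shows that
\begin{equation}\label{eq:zero}
M(u,0)=0\quad\mbox{for all }u.
\end{equation}
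The lower bound then shows that every $w(l)$ is positive.

The populations also decrease strictly. If $w(j)=w(j+1)$, then (\ref{eq:triangle}) for $j,j+1,l$ gives $M(w(j),w(l))=w(j)$. This means $w(l)=w(j)$ for all $l>j$, which contradicts normalization.

\emph{Step 4: the mean.} For $u\ge v\ge t\ge0$, with $u>t$ and $v>0$, define
\begin{equation}\label{eq:R}
R(u,v,t)=\frac{M(u,t)-M(v,t)}{M(u,v)-M(v,t)} .
\end{equation}
This function is continuous and homogeneous of degree zero. It vanishes when $v=u$, equals $1$ when $v=t$, and is less than $1$ when $v>t$. For positive populations that are not all equal, (\ref{eq:triangle}) reads
\begin{equation}\label{eq:ratio}
R\big(w(x),w(y),w(z)\big)=\frac{y-x}{z-x}.
\end{equation}

Consider $H_*$ along a sequence of energies $E\to\infty$. There are indices $j$, depending on $E$, with $w(j+1)/w(j)\to1$. Otherwise, along a subsequence, all these ratios would be below some $\theta<1$, and $E\le5\sum_jj\theta^j$ would stay bounded. Put $u_n=w(j+n)/w(j)$, so that $u_0=1$ and $u_1\to1$. For $n\ge1$, Eq.~(\ref{eq:ratio}) gives
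\[
R(1,u_1,u_{n+1})+R(1,u_n,u_{n+1})=\frac1{n+1}+\frac n{n+1}=1.
\]
Suppose that $u_n\to v$ and $u_{n+1}\to t<v$ along a subsequence, for some choice of $n$ depending on $E$. The left side would tend to $R(1,1,t)+R(1,v,t)<1$, which is impossible. Hence $\sup_n(u_n-u_{n+1})\to0$. For each $E$ the $u_n$ decrease to zero, so they become dense in $(0,1]$ as $E\to\infty$.

Fix $t_0\in(0,1)$ and let $X(v)=R(1,v,t_0)$ on $[t_0,1]$. This function is continuous. It is strictly decreasing, because it has the form $I_1/(I_1+I_2)$, where $I_1=M(1,t_0)-M(v,t_0)$ decreases strictly and $I_2=M(1,v)-M(1,t_0)$ increases strictly. Given $1\ge u>v>t\ge t_0$, choose $n_1<n_2<n_3\le n_4$ so that the corresponding $u_n$ tend to $u,v,t,t_0$. By (\ref{eq:ratio}), $R(1,u_n,u_{n_4})=n/n_4$ for $n\le n_4$, and $R(u_{n_1},u_{n_2},u_{n_3})=(n_2-n_1)/(n_3-n_1)$. In the limit,
\begin{equation}\label{eq:X}
R(u,v,t)=\frac{X(v)-X(u)}{X(t)-X(u)} .
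\end{equation}
By homogeneity, such a function exists on every compact interval of $(0,\infty)$, and (\ref{eq:X}) fixes it up to an affine transformation. These functions thus combine into a single continuous, strictly decreasing $X$ on $(0,\infty)$, which we normalize by $X(1)=0$.

The function $u\mapsto X(\lambda u)$ also satisfies (\ref{eq:X}). Hence
\[
X(\lambda u)=Y(\lambda)X(u)+X(\lambda),\qquad Y(\lambda)>0 .
\]
This is the equation that characterizes homogeneous quasi-arithmetic means \cite{HLP}, and we recall its solution. Exchanging $\lambda$ and $u$ shows that $Y=1+\gamma X$ for a constant $\gamma$. If $\gamma=0$, then $X(\lambda u)=X(\lambda)+X(u)$. If $\gamma\ne0$, then $Y(\lambda u)=Y(\lambda)Y(u)$. By continuity, and up to a positive factor, $X(u)=(1-u^s)/s$ for some real $s$, where $s=0$ stands for $-\log u$.

Equations (\ref{eq:R}) and (\ref{eq:X}) say that $[X(t)-X(u)]M(u,t)$ is additive over adjacent intervals $[t,u]$. Subdivide such an interval finely, and use the fact that a mean lies between its arguments. In the limit,
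\begin{equation}
M(u,t)=\int_t^uv^s\,dv\Big/\int_t^uv^{s-1}\,dv .
\end{equation}
For $H_*$, Eqs.~(\ref{eq:ratio}) and (\ref{eq:X}) show that $X(w(j))$ is a strictly increasing affine function of $j$. So $X$ is unbounded near zero, which requires $s\le0$. If $s<0$, then $w(j)$ decays as $j^{1/s}$, and normalization requires $s>-1$. We conclude that $M=M_q$ with $q=1/(1+s)\ge1$.

\emph{Step 5: the ensemble.} Let $H$ be any admissible Hamiltonian, and let $n_k$ be the number of its levels below $E_0+k$. Put $\Lambda=\max(2k,n_k)$, $y=E_0+\Lambda$ and $z=E_0+2\Lambda$. Let $H_k$ be the direct sum of the systems $G(x,y,z)$, with $x$ running over these $n_k$ levels. Below $y$, the levels of $H_k$ are exactly these $x$. Each of its $5n_k$ oscillators has spacing at least $\Lambda/2$, and so has at most $2(\xi-E_0)/\Lambda$ levels in $[y,\xi]$. Hence the $H_k$ obey (\ref{eq:count}) with a common constant, and (iii) applies.

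In the ensemble of $H_k$ we have $w(y)>0$. Otherwise, by (ii), each oscillator would have at most its lowest level occupied, and (\ref{eq:zero}) would give $T=0$. Then $w(x)>0$ by (ii), and $w(z)>0$ by (\ref{eq:triangle}) and (\ref{eq:zero}). Either these three populations are equal, or (\ref{eq:ratio}) and (\ref{eq:X}) apply. In both cases the point $(x,X(w(x)))$ lies on the straight line through $(y,X(w(y)))$ and $(z,X(w(z)))$. Thus $X(w(x))$ is an affine function of $x$ on all levels below $E_0+k$.

Let $k\to\infty$. In the ensemble of $H$, the two lowest distinct levels have positive populations, by (ii) and $E>E_0$. The affine functions therefore converge, and $X(w(x))$ is affine on the whole spectrum of $H$. Its slope is positive, since the populations decrease to zero. For $q=1$ this is the canonical distribution. For $q>1$ it gives $w(x)\propto(x-\epsilon)^{\alpha-1}$ with $\epsilon<E_0$, which is (\ref{eq:tsallis}) with $\beta=|\alpha|/(E-\epsilon)$.

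Finally, take $f=d=1$ and $\varphi=|r|^{2/(2D-1)}$. By Weyl's law $E_n$ grows as $n^{1/D}$, so this Hamiltonian is admissible. For $q>1$ its mean energy is finite only if $|\alpha|>D$, that is, $q<1+1/D$. The uniqueness of $\beta$ in (A) completes the proof of (B).

We add some remarks on the classical limit, on what (B) excludes, and on the role of the internal states.

The temperature in (A) differs from Boltzmann's by a term of order $\hbar^2$. Let $K$ be the kinetic energy operator. Suppose that $q>1/2$, and that $\varphi$ is $C^2$ with $\|\partial_i^2\varphi\|\le m\omega^2$ for all $i$. Then $w$ is convex. The error formula of the trapezoidal rule gives, for $j<k$,
\[
0\le\frac{w_j+w_k}2-\bar w_{jk}\le\frac{E_k-E_j}{8}\,\big[w'(E_k)-w'(E_j)\big].
\]
Apply (\ref{eq:parts}) with $g_j=|w'(E_j)|$ and $A_{jk}=(E_k-E_j)|\langle j|p_i|k\rangle|^2$. The row sums are $\frac12\hbar^2\langle j|\partial_i^2\varphi|j\rangle$ \cite{Bethe}. Since $|w'|=q\beta w/b$, we obtain
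\begin{equation}\label{eq:hbar}
0\le\frac{2\,\Tr\rho K}{f}-T\le\frac{q\beta\hbar^2\omega^2}{8}\sum_{w_n>0}\frac{w_n}{b(E_n)},
\end{equation}
with $b=1$ in the last sum when $q=1$. For $1/2<q<1$ and $d=1$, Weyl's law shows that $(2\pi\hbar)^f\mathcal N$ tends to the corresponding phase-space integral as $\hbar\to0$. By convexity $\beta$ tends to its classical value, and the last sum in (\ref{eq:hbar}) stays bounded. The temperature of Ref.~\cite{CB07} is thus recovered, and so is its entropy, up to the constant $f\log2\pi\hbar$.

Statement (B) has three immediate consequences. First, no regular ensemble is an exact orthode for the ordinary kinetic energy, because the arithmetic mean violates (\ref{eq:zero}). That mean is $M_{1/2}$, so it would belong to $q=1/2$, where the cut-off prevents the weights from depending on the populations alone. Second, the freedom to choose a profile, on which the dual orthodes \cite{Campisi07} rest, is lost: no regular ensemble with a different profile is an orthode for any mean. Third, an ensemble that is a regular orthode for every $D$ at once must have $q=1$. This characterizes the canonical ensemble together with Kubo's correlation, without assuming additivity or a formula for the entropy.

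Our proof of (B) uses Hamiltonians with internal states, and we do not claim the full classification when the heat theorem is required only for $d=1$. The failure of the ordinary kinetic energy, however, occurs already for one spinless particle on a line. In units $\hbar=2m=1$, let $\psi$ be the ground state of $p^2+r^2$, and let $I(r)=\int_{-\infty}^r\psi^2$. For $V>-1$, the potentials
\[
\varphi(r;V)=r^2-2\,\partial_r^2\log[1+VI(r)]
\]
all have the same spectrum, and their normalized ground states are $\psi_V=\sqrt{1+V}\,\psi/(1+VI)$ \cite{Abraham80}. Thus $P=0$, and (\ref{eq:heat}) forces $T$ to be independent of $V$. By (i) and (ii), $w_0$ is positive and independent of $V$. At the point where $VI=1$ we have $\psi_V^2\ge I'/(4I)$, and this diverges as $V\to\infty$. Hence $\Tr\rho K\ge w_0\|\psi_V'\|_2^2\ge w_0\|\psi_V\|_\infty^4$ is unbounded, and $T$ cannot equal $2\,\Tr\rho K$.

In summary, the Tsallis ensembles remain exact orthodes for interacting quantum systems, with the R\'enyi entropy and a kinetic temperature that reduces to Boltzmann's in the classical limit. When that temperature is built from the state and the momenta through a mean, the Tsallis ensembles with $1\le q<1+1/D$ are the only regular exact orthodes. In quantum mechanics, therefore, the power law and the R\'enyi entropy can be derived from the heat theorem, with no appeal to entropy maximization.

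\end{document}
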